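\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\RA}{R_{\rm A}}
\newcommand{\RS}{R^*_{\rm SFR}}
\newcommand{\RL}{R^*_{\rm LFR}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bA}{\mathbf A}
\newcommand{\bV}{\mathbf V}
\newcommand{\bD}{\mathbf D}
\allowdisplaybreaks

\begin{document}

\title{Caching with Demand Privacy against Colluding Users: Below the Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shared-link coded caching with $N$ files, $K$ users and caches of size $M$, when no coalition of users may learn anything about the other demands. Yan and Tuninetti determined the optimal load of this problem to within a factor of $6.3707$. We lower the factor to $9/5$ for all $N$, $K$ and $M$, both for Single File Retrieval (SFR) and for Linear Function Retrieval (LFR). The proof also gives the factor $9/5$ for the worst-case load of classical coded caching, where the best known factor was $2.00884$. When $M$ and $KM/N$ both grow, the factor improves to $3/2+o(1)$. For linear schemes, with arbitrary coded placement, we close the gap in this regime: the optimal load is $(1+o(1))(N-M)/M$, with or without privacy. The results rest on two new private schemes and on new converse bounds.
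\end{abstract}

\section{Introduction}

In coded caching, a server with $N$ files serves $K$ users over a shared link. Each user fills a cache of $M$ files before the demands are known, and one broadcast must then satisfy all demands. The worst-case length of the broadcast is the \emph{load}. The scheme of Maddah-Ali and Niesen (MAN)~\cite{MAN}, with redundant transmissions removed, is optimal under uncoded placement~\cite{WTP,YMAexact}. It extends to demands that are linear combinations of files~\cite{LFR}.

Coded placement can do better~\cite{GV,CaoXu}, and the optimal load is known only approximately. The multiplicative gap was lowered from $12$~\cite{MAN} to $4$~\cite{GR}, to $2.315$~\cite{WBW}, and to $2.00884$ by Yu, Maddah-Ali and Avestimehr~\cite{YMA}. In large systems the MAN load is about $N/M$, while the converse bounds of~\cite{YMA} give about $N/(2M)$. To our knowledge this factor of two has not been reduced since, even for linear schemes.

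Demand privacy was formalized in~\cite{WanCaire}. For users that do not collude, schemes based on virtual users are order optimal in wide regimes, and further schemes and exact results are known~\cite{WanCaire,Kamath,Gurjarpadhye,Lu1,Lu2}. Yan and Tuninetti~\cite{YT} introduced the stronger requirement studied here, \emph{Demand Privacy against Colluding Users (DPCU)}, which must hold for every realization of the files. Their \emph{privacy key} scheme is optimal to within $6.3707$ for LFR and $5.4606$ for SFR. A gap below six for the extension with offline users was obtained in~\cite{MaTuninetti}. The gaps in~\cite{YT} contain the constant of~\cite{YMA} as a factor. Since privacy costs at most one extra file of memory, going below two requires progress on the classical problem as well.

\subsection{Paper Contributions}
\begin{itemize}
\item We give two DPCU schemes for LFR. The \emph{random frame} scheme has the load of a MAN system with $N+K-1$ users, whereas the virtual user scheme of~\cite{Kamath} uses $NK$ users. The \emph{transposed} scheme has load $N/(M+1)$ for every $K$.
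\item We derive converse bounds that hold for arbitrary schemes, private or not. They give a gap of $9/5$ for all parameters (Theorem~\ref{thm:gap}), and a gap of $3/2+o(1)$ as $\min\{M,KM/N\}\to\infty$ (Theorem~\ref{thm:asym}).
\item In the same limit, the privacy key scheme has ratio $1+o(1)$ to the best linear scheme, and so does the MAN scheme in the classical problem (Theorem~\ref{thm:linear}).
\end{itemize}
We do not determine the exact tradeoff for finite parameters. We also do not know whether the last result holds for nonlinear schemes.

\subsection{Paper Organization}
Section~\ref{sec:model} describes the model and Section~\ref{sec:schemes} the schemes. Section~\ref{sec:converse} proves the converse bounds and states the gap. Section~\ref{sec:comparison} compares with earlier results, and Section~\ref{sec:conclusion} concludes. Two lemmas and the gap computation are proved in the Appendix.

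\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, $[0:n]=\{0\}\cup[n]$, $y_+=\max\{y,0\}$ and $Z_{\mathcal S}=(Z_k)_{k\in\mathcal S}$. Throughout,
\[
\mu=\frac MN,\qquad g=\frac NK,\qquad m=M+1,\qquad \nu=\frac mN,\qquad \kappa=\min\{M,K\mu\}.
\]
For a positive integer $L$, $r_L$ is the convex piecewise linear function on $[0,1]$ with corner values $r_L(t/L)=(L-t)/(t+1)$, $t\in[0:L]$. It satisfies $r_L(y)\le(1-y)/y$; see~\eqref{eq:beta}.

\section{System Model}\label{sec:model}

We use the model of~\cite{YT}, with $N,K\ge2$ and $0\le M\le N$. The files $W=(W_1,\ldots,W_N)$ are independent and uniform on $\F^B$. The server has private randomness $P$.

\textbf{Placement Phase:} User $k$ stores a function $Z_k$ of $(P,W)$ consisting of $\lfloor MB\rfloor$ symbols.

\textbf{Delivery Phase:} User $k$ has a demand $\bd_k\in\mathcal D$ and wants $W_{\bd_k}=\sum_nd_{k,n}W_n$. For LFR, $\mathcal D=\F^N$. For SFR, $\mathcal D$ is the set of unit vectors. The demands, $P$ and $W$ are mutually independent, and every demand in $\mathcal D$ has positive probability. The server broadcasts a function $X$ of $(P,\bd_{[K]},W)$ consisting of $\lceil RB\rceil$ symbols. The requirements are
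\begin{align}
\text{[Correctness]}&\quad H(W_{\bd_k}\mid X,\bd_k,Z_k)=0,&&k\in[K],\\
\text{[Privacy]}&\quad I(\bd_{[K]\setminus\mathcal S};X,\bd_{\mathcal S},Z_{\mathcal S}\mid W)=0,&&\emptyset\ne\mathcal S\subseteq[K].\label{eq:privacy}
\end{align}
Condition~\eqref{eq:privacy} says that, given the files and the demands, the law of $(X,Z_{\mathcal S})$ depends on the demands only through $\bd_{\mathcal S}$. Taking $\mathcal S=\{1\}$ and $\mathcal S=\{2\}$ shows that the law of $(X,W)$ is the same for all demands.

The optimal loads as $B\to\infty$ are $\RS(M)\le\RL(M)$. The optimal SFR load without~\eqref{eq:privacy} is $r^*(M)$. These functions are convex by memory sharing. A number of symbols that does not grow with $B$ may be ignored: for $M>0$, room for them is made by memory sharing with the trivial pair $(0,N)$. A scheme is \emph{linear} if, for each value of $P$ and of the demands, $X$ and the $Z_k$ are affine functions of $W$.

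\section{Random Frame Schemes}\label{sec:schemes}

\subsection{Main Results}

\begin{theorem}[Random frame scheme]\label{thm:frame}
For every integer $L\ge N+K-1$, we have $\RL(M)\le r_L(\mu)$.
\end{theorem}

\begin{theorem}[Transposed scheme]\label{thm:transposed}
We have $\RL(M)\le N/(M+1)$.
\end{theorem}

We also use the privacy key scheme~\cite[Theorem~2]{YT}, which is linear. With $L$ users it achieves load at most $(L-t)/(t+1)$ at memory $1+t(N-1)/L$, for $t\in[0:L]$. Adding dummy users if necessary,
\begin{equation}\label{eq:key}
\RL(M)\le r_L\Big(\frac{M-1}{N-1}\Big),\qquad L\ge K,\ M\ge1.
\end{equation}
Let $\RA(M)$ be the lower convex envelope of all the bounds in Theorems~\ref{thm:frame} and~\ref{thm:transposed} and in~\eqref{eq:key}. Then $\RL\le\RA$.

\subsection{The random frame scheme for the case $(N,K)=(3,2)$}

Let each file be a column in $\F^4$, and let both demands be nonzero. The server draws two linearly independent rows $a_1,a_2$ at random. User $k$ stores $a_k$ and the three symbols $a_kW_n$. For delivery, the server draws linearly independent columns $v_1,v_2,v_3$ at random subject to $a_kv_n=d_{k,n}$. It sends them with the alternating matrix $Y=\sum_n(v_nW_n^{\mathsf T}-W_nv_n^{\mathsf T})$, which has six free entries. User $k$ decodes from
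\[
a_kY=W_{\bd_k}^{\mathsf T}-\sum_n(a_kW_n)v_n^{\mathsf T}.
\]
To user $1$, the frame $(v_1,v_2,v_3)$ is uniform among those consistent with $a_1$ and $\bd_1$. Reusing the same vectors over long files gives $(M,R)=(3/4,3/2)$. The privacy key scheme has load $33/16$ at this memory.

\subsection{The General Random Frame Scheme}

Let $\Lambda^t$ be the $t$-th exterior power of $\F^L$, of dimension $\binom Lt$. A nonzero row $a$ defines the contraction $\iota_a:\Lambda^t\to\Lambda^{t-1}$. It has rank $\binom{L-1}{t-1}$ and satisfies $\iota_a(v\wedge w)=(av)w-v\wedge\iota_aw$. Hence, for $W_n\in\Lambda^t$,
\begin{equation}\label{eq:identity}
\sum_n(av_n)W_n=\iota_a\Big(\sum_nv_n\wedge W_n\Big)+\sum_nv_n\wedge\iota_aW_n.
\end{equation}
Privacy will follow from the next lemma.

\begin{lemma}\label{lem:orbit}
For an $i\times j$ matrix $\bD$, let $\Omega(\bD)$ be the set of pairs $(\bA,\bV)\in\F^{i\times L}\times\F^{L\times j}$ with $\operatorname{rank}\bA=i$, $\operatorname{rank}\bV=j$ and $\bA\bV=\bD$. This set is nonempty if $L\ge i+j-\operatorname{rank}\bD$. When nonempty, it is a single orbit of $\mathrm{GL}_L(\F)$ acting by $(\bA,\bV)\mapsto(\bA\mathbf G^{-1},\mathbf G\bV)$.
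\end{lemma}

\begin{IEEEproof}
Change basis so that $\bV$ consists of the first $j$ unit vectors. Then $\bA=[\bD\ \ \mathbf E]$, and the only condition is that $\mathbf E$ maps $\F^{L-j}$ onto the quotient of $\F^i$ by the column space of $\bD$. This is possible if $L-j\ge i-\operatorname{rank}\bD$. The stabilizer of $\bV$ replaces $\mathbf E$ by $\bD\mathbf X+\mathbf E\mathbf Y$, with $\mathbf X$ arbitrary and $\mathbf Y$ invertible. Any two surjections onto the quotient differ by such a $\mathbf Y$, and the remaining difference has the form $\bD\mathbf X$.
\end{IEEEproof}

Fix $L\ge N+K-1$ and $t\in[L]$. View each file as a sequence of elements of $\Lambda^t$, and apply the same maps to every element.

\paragraph*{Placement Phase} The server draws $\bA\in\F^{K\times L}$ uniformly among the matrices of rank $K$. User $k$ stores the row $a_k$ and $(\iota_{a_k}W_n)_{n\in[N]}$.

\paragraph*{Delivery Phase} A zero demand needs no data and is replaced by the first unit vector. Thus $\bD=(d_{k,n})$ has positive rank, and $\Omega(\bD)\ne\emptyset$. The server draws $\bV=[v_1\cdots v_N]$ uniformly subject to $(\bA,\bV)\in\Omega(\bD)$. Such a $\bV$ exists because $\mathrm{GL}_L(\F)$ is transitive on the possible $\bA$. The server sends $\bV$ and $\sum_nv_n\wedge W_n$.

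\paragraph*{Proof of Correctness} User $k$ applies~\eqref{eq:identity} with $a=a_k$.

\paragraph*{Proof of Privacy} Given the demands, the law of $(\bA,\bV)$ is invariant under $\mathrm{GL}_L(\F)$. Keep only the rows in $\mathcal S$. The law of $(\bA_{\mathcal S},\bV)$ is invariant and supported on $\Omega(\bD_{\mathcal S})$, so it is uniform on that set by Lemma~\ref{lem:orbit}. It therefore depends only on $\bd_{\mathcal S}$. Finally, $(X,Z_{\mathcal S})$ is a function of $(\bA_{\mathcal S},\bV,W)$, and $W$ is independent of the matrices.

\paragraph*{Performance} The memory is $N\binom{L-1}{t-1}/\binom Lt=Nt/L$, and the load is $\binom L{t+1}/\binom Lt=(L-t)/(t+1)$. The corner $t=0$ is covered by $(0,N)$. This proves Theorem~\ref{thm:frame}.

\subsection{The Transposed Scheme}

We now exchange the roles of the two terms in~\eqref{eq:identity}. Fix $L\ge NK+1$ and $t\in[L]$.

\paragraph*{Placement Phase} The server draws $NK$ linearly independent columns $v_{k,n}\in\F^L$ uniformly. User $k$ stores $(v_{k,n})_{n\in[N]}$ and $\sum_nv_{k,n}\wedge W_n$.

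\paragraph*{Delivery Phase} The server draws a nonzero row $a$ uniformly subject to $av_{k,n}=d_{k,n}$ for all $k,n$. It sends $a$ and $(\iota_aW_n)_{n\in[N]}$.

\paragraph*{Correctness, Privacy and Performance} Decoding is again~\eqref{eq:identity}. The law of $(a,(v_{k,n})_{k\in\mathcal S,n\in[N]})$ is invariant, so by Lemma~\ref{lem:orbit} with $i=1$ it depends only on $\bd_{\mathcal S}$. This gives privacy. The memory is $(L-t)/(t+1)$ and the load is $Nt/L$. Taking $t=\lceil L/(M+1)\rceil$ and letting $L\to\infty$ proves Theorem~\ref{thm:transposed}.

\begin{remark}[Relation to known schemes]
When the $a_k$ are unit vectors, \eqref{eq:identity} is the decoding rule of the LFR scheme of~\cite{LFR}. Placements that are coded within each file and keep the MAN load have been used to handle offline users~\cite{MaTuninetti,TuninettiRM}. For $K=N$ and $M=1/j$ with $j\in[N]$, the non-private scheme of~\cite{GV} has load $(N-M)/(M+1)$. Theorem~\ref{thm:transposed} gives nearly this load privately and for every $K$. We make no attempt to keep the subpacketization small.
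\end{remark}

\section{Converse and Optimality}\label{sec:converse}

From now on demands are file indices. Entropies are measured in files, and we write $R$ for $\lceil RB\rceil/B$. An \emph{$(N,K,M,R)$ code} is a family of functions $Z_k$, $k\in[K]$, and $X_d$, $d\in[N]^K$, of the files, such that $H(Z_k)\le M$, $H(X_d)\le R$, and $(X_d,Z_k)$ determines $W_{d_k}$. The functions may depend on a side variable independent of the files, and then all entropies are conditioned on it. Every scheme, private or not, gives a code with side variable $P$. Conditioning on some files gives a code with fewer files.

Privacy enters the converse only through the following lemma, a variant of~\cite[Lemma~2]{YT}. We write $W_{>a}$ for the files with index larger than $a$.

\begin{lemma}\label{lem:strip}
A private SFR scheme satisfies $R\ge N(1-M)$. For every $n\in[N]$ it gives an $(n,K,M,R-(N-n)(1-M))$ code.
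\end{lemma}

\begin{IEEEproof}
The value of $H(X\mid W_{>a})$ is the same for all demands. Let user $1$ demand file $a$. Then
\[
H(X\mid W_{>a})+M\ge H(X,W_a\mid W_{>a})=1+H(X\mid W_{>a-1}).
\]
Hence $H(X\mid W_{>n})\le R-(N-n)(1-M)$ for $n\in[0:N]$. Take $(P,W_{>n})$ as the side variable.
\end{IEEEproof}

By running all relabelings of a code in parallel~\cite{Tian}, we may assume that
\[
p_s(a):=H(W\mid Z_{\mathcal S},W_{\mathcal A}),\qquad |\mathcal S|=s,\quad|\mathcal A|=N-a,
\]
depends only on $s$ and $a$. The increments $p_s(a)-p_s(a-1)=H(W_a\mid Z_{[s]},W_{>a})$ lie in $[0,1]$ and are nondecreasing in $a$. So $p_s$ is convex, and $p_s(0)=0$. For $s\le\min\{N,K\}$ define
\begin{align*}
e_s&=p_s(N-s),& b_s&=p_s(N-s+1)-p_s(N-s)\quad(s\ge1),\\
U_s&=2\sum_{a=1}^{N-s}p_s(a)-e_s,& x_s&=R-\sum_{i=1}^sb_i.
\end{align*}
Thus $U_s$ is twice the area under the linear interpolation of $p_s$ on $[0,N-s]$. We have $e_0=N$, $U_0=N^2$ and $x_0=R$.

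\begin{lemma}\label{lem:basic}
Let $1\le s\le\min\{N,K\}$.
\begin{enumerate}
\item[(a)] If $s$ users demand $s$ distinct files, the entropy of the signal given their caches and those files is at most $x_s$. In particular, $x_s\ge0$.
\item[(b)] $e_s\ge\tilde e_s:=N-sM-\sum_{i\le s}b_i\ge N-sm$.
\item[(c)] $U_s+J^2b_s\ge2Je_s$ for every real $J\ge0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Note that $b_i=H(W_i\mid Z_{[i]},W_{[i-1]})$. Part (a) is the chain argument of~\cite{YMA,WBW}: if user $i$ demands file $i$, then
\[
H(X\mid Z_{[i-1]},W_{[i-1]})\ge H(X\mid Z_{[i]},W_{[i-1]})=b_i+H(X\mid Z_{[i]},W_{[i]}).
\]
For (b), expand $N-e_s=H(Z_1,W_1,\ldots,Z_s,W_s)$ by the chain rule. For (c), convexity shows that the interpolation of $p_s$ at $N-s-y$ is at least $(e_s-b_sy)_+$, and that $e_s\le(N-s)b_s$. Therefore $U_s\ge2\int_0^\infty(e_s-b_sy)_+\,dy\ge2Je_s-J^2b_s$.
\end{IEEEproof}

The next lemma is a form of~\cite[Theorem~2]{YMA}. We need it for codes as defined above, so a proof is included in Appendix~\ref{app:yma}.

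\begin{lemma}\label{lem:yma}
Let $0<\sigma\le\min\{N,K\}$ and $\gamma\ge0$. Put $\psi(\gamma)=0$ for $\gamma\le1$ and $\psi(\gamma)=(\gamma-\frac12)^2$ for $\gamma>1$. If
\[
(\sigma+\tfrac12)^2+\psi(\gamma)\le2N\gamma,
\]
then every code satisfies $R\ge\sigma-\gamma M$. For integer $\sigma$, the term $(\sigma+\frac12)^2$ may be replaced by $\sigma(\sigma+1)$. In particular, $R\ge1-\mu$, and $R\ge2-3\mu$ if $N\ge3$.
\end{lemma}

\subsection{New Converse Bounds}

Lemma~\ref{lem:basic}(c) says that a small area $U_s$ forces a large contribution $b_s$ to the load. The following lemma, proved in Appendix~\ref{app:slide}, says that a small remaining load $x_s$ forces the area to drop.

\begin{lemma}\label{lem:slide}
Let $1\le s\le\min\{K,N-1\}$ and $\Delta\ge0$. If $T\ge1$ is an integer with $(\Delta+\frac45)(K-s+1)\ge N-s+T$, then
\begin{equation}\label{eq:slideT}
U_{s-1}-U_s\ge e_{s-1}+(2T+1-\Delta)e_s-T(T+1)x_s-\Delta Tb_s.
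\end{equation}
If $\tau\ge2$ is real and $(\Delta+\frac45)(K-s+1)\ge N-s+1+\tau$, then
\begin{equation}\label{eq:slide}
U_{s-1}-U_s\ge e_{s-1}+(2\tau-\Delta)e_s-\tau^2x_s-\Delta\tau b_s.
\end{equation}
\end{lemma}

\begin{remark}[Idea and origin]
With $\Delta=0$ and the best $J$ and $\tau$, the two lemmas give $x_{s-1}-x_s\ge e_s^2/U_s$ and $U_{s-1}-U_s\ge e_s^2/x_s$. The product $U_sx_s$ then drops by at least $2e_s^2$ in step $s$. Hence $N^2R\ge2\sum_se_s^2$, which is at least about $2N^3/(3M)$. The sliding demands behind Lemma~\ref{lem:slide}, and in essence its case $s=1$ with evenly spaced users, come from the proof of~\cite[Theorem~4]{YMA}. The new step is to use such an inequality at every depth $s$ and to couple it with Lemma~\ref{lem:basic}(c).
\end{remark}

\begin{theorem}\label{thm:finite}
If $\max\{7/5,\,7g/3\}\le M\le N/3$, then every code satisfies
\begin{equation}\label{eq:finite}
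\frac{81m^2}{16N}\,R\ge F:=3m+1+\nu-\Delta\Big(\frac23+\frac{9\nu}4\Big),
\end{equation}
where $\Delta=\max\{1,\ 1.4g-1.2+1.35M\nu\}$.
\end{theorem}

\begin{IEEEproof}
Put $u=N/(3M)\ge1$, $\theta=1-1/u$, $\tau=9m/4$ and $S=\lceil2u\rceil$. Then $K\ge7u$ and $S\le\min\{K,N-1\}$. Moreover,
\[
\frac{N-2u+\tau}{K-2u}=g+\frac{u(2g-2+27M\nu/4)}{K-2u}\le g+\frac{(2g-2+27M\nu/4)_+}5\le\Delta+\frac45 .
\]
Since $\Delta\ge1$, inequality~\eqref{eq:slide} therefore applies whenever $s-1\le2u$, hence for all $s\in[S]$. Also $\Delta\le1.05M\le4\tau-4$.

Let $\Phi_s=U_s+u(\tau-2)^2x_s\ge0$. Lemma~\ref{lem:basic}(c) with $J=u(\tau-2)$ gives $U_s/u+u(\tau-2)^2b_s\ge2(\tau-2)e_s$. Together with~\eqref{eq:slide} and $x_{s-1}=x_s+b_s$, this yields
\[
\Phi_{s-1}\ge\theta U_s+\big(u(\tau-2)^2-\tau^2\big)x_s+e_{s-1}+(4\tau-4-\Delta)e_s-\Delta\tau b_s.
\]
Use $e_s\ge\tilde e_s$, $e_{s-1}\ge\tilde e_s+M+b_s$ and $b_s\le1$. The last three terms are then at least
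\[
(4\tau-4)\tilde e_s-(\Delta-1)\tilde e_s+m-\Delta\tau .
\]
Substitute $\tilde e_s=N-sM-R+x_s$ in the first term, and use $\tilde e_s\le N-sM$ in the second. As $\tau^2-(4\tau-4)=(\tau-2)^2$, we obtain $\Phi_{s-1}\ge\theta\Phi_s+\Gamma(s)$, where
\[
\Gamma(s)=(4\tau-3-\Delta)(N-sM)-(4\tau-4)R+m-\Delta\tau .
\]
The function $\Gamma$ is affine, and $\Gamma(S+u)\le0$ because $(S+u)M\ge N$. Hence
\[
N^2+u(\tau-2)^2R=\Phi_0\ge\sum_{s=1}^S\theta^{s-1}\Gamma(s)=u\Gamma(u)-\theta^Su\Gamma(S+u)\ge u\Gamma(u).
\]
This reads $\tau^2R\ge\frac23N(4\tau-3-\Delta)+m-\Delta\tau-3MN=NF$.
\end{IEEEproof}

Letting $\tau$ vary with $s$ gives a better constant in large systems.

\begin{theorem}\label{thm:asym}
As $\kappa\to\infty$, uniformly in the other parameters, every code satisfies
\[
R\ge\Big(\frac23-O\Big(\frac1\kappa\Big)\Big)\frac{N-M}M .
\]
\end{theorem}

\begin{IEEEproof}
Let $\kappa\ge12$. The bound $R\ge1-\mu$ settles $\mu\ge2/3$. So assume $\mu\le2/3$; then $R\ge1/3$ and $\nu\le3/4$. We may also assume $R\le N/M$. Put $y_s=1-s\nu$, and let $S$ be the largest integer with $y_S\ge0.3\nu$. Then $1\le S\le N/M\le\min\{N,K\}/\kappa$.

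Let $C=N^2/R$ and $\Phi_s=U_s+Cx_s$. For $s\in[S]$ and $2\le\tau\le\sqrt C\le2N$, inequality~\eqref{eq:slide} applies with $\Delta=8N/K$. Lemma~\ref{lem:basic}(c) with $J=C/\tau$ gives $(\tau^2/C)U_s+Cb_s\ge2\tau e_s$. Therefore
\[
\Phi_{s-1}\ge(1-\tau^2/C)\Phi_s+4\tau e_s-24N^2/K.
\]
Set $\omega_s=\sqrt R\,\Phi_s/(2N^2)$ and $\xi=\tau/\sqrt C$. Since $e_s\ge Ny_s$,
\begin{equation}\label{eq:omega}
\omega_{s-1}\ge(1-\xi^2)\omega_s+2\xi y_s-12\sqrt R/K,\qquad\omega_0=\sqrt R .
\end{equation}
Let $f(y)=y\sqrt{2(y-\nu)_+/(3\nu)}$. For $0.3\nu\le y\le1$ we choose $\xi\le1$ so that
\[
(1-\xi^2)f(y)+2\xi y\ge f(y+\nu).
\]
If $y\le5\nu/2$, take $\xi=1$; the inequality becomes $(y+\nu)^2\le6\nu y$, which holds in this range. Otherwise take $\xi=y/f(y)$. The square of the left side is then
\[
f(y)^2+2y^2+\frac{y^4}{f(y)^2}\ge f(y)^2+2y^2+\frac23\nu y=f(y+\nu)^2.
\]
In both cases $\xi^2\ge\nu$, so $\tau\ge M\ge2$ is admissible. Apply~\eqref{eq:omega} for $s=S,\ldots,1$ with these choices, noting that $\xi=1$ at $s=S$. We get $\sqrt R\,(1+12S/K)\ge f(1)$, and hence
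\[
R\,(1+12/\kappa)^2\ge\frac23\cdot\frac{N-M-1}{M+1}.
\]
The claim follows because $N-M\ge M/2\ge\kappa/2$.
\end{IEEEproof}

\subsection{A Tight Converse for Linear Schemes}

\begin{theorem}\label{thm:linear}
For every $\varepsilon>0$ there is a $\kappa_0$ such that, over every finite field, every linear SFR scheme with $\kappa\ge\kappa_0$, private or not, satisfies
\[
R\ge(1-\varepsilon)\frac{N-M}M .
\]
\end{theorem}

The proof filters the library by how densely it is cached. Such chains are known as Harder--Narasimhan filtrations~\cite{HN} or principal partitions~\cite{Fujishige}; we prove the properties that we use.

\begin{IEEEproof}
Fix $P$. Identify each file, cache and signal with the subspace that it spans in the space $E$ of linear forms on the library, and measure dimensions in files. Then $\dim E=N$, $\dim Z_k\le M$, $\dim X_d\le R$ and $W_{d_k}\subseteq X_d+Z_k$. We may assume $\mu R\le1$. Fix an integer $a\ge2$ and put
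\[
\lambda_i=\frac{a\mu}i\quad(i\in[a^2]),\qquad w=\Big\lceil\frac1{a\mu}\Big\rceil,\qquad n=\frac N{a^3w}.
\]
Then $M/(2a^3)\le n\le M/a^2$. Let $J$ be the largest integer with $wa^{3J}\le K$. Since $K/w\ge\kappa/2$, we have $J\to\infty$ as $\kappa\to\infty$.

\emph{Step 1: Choosing the users.} For a set $\mathcal G$ of users and a subspace $T$, let $\varphi_{\mathcal G}(T)$ be the average of $\dim(T\cap Z_k)$ over $k\in\mathcal G$. This function is supermodular:
\[
\varphi_{\mathcal G}(T)+\varphi_{\mathcal G}(T')\le\varphi_{\mathcal G}(T+T')+\varphi_{\mathcal G}(T\cap T').
\]
Let $f_{\mathcal G}(i)=\max_T\{\varphi_{\mathcal G}(T)-\lambda_i\dim T\}\in[0,M]$. Take $wa^{3J}$ users and split them repeatedly into $a^3$ equal parts, forming a tree of depth $J$. On each level the average of $\sum_if_{\mathcal G}(i)$ lies in $[0,a^2M]$. Hence some node $\mathcal G$, with children $\mathcal G_j$, satisfies
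\begin{equation}\label{eq:pigeon}
\mathbb E_j\sum_if_{\mathcal G_j}(i)-\sum_if_{\mathcal G}(i)\le a^2M/J,
\end{equation}
where $\mathbb E_j$ is the average over $j\in[a^3]$.

\emph{Step 2: The filtration.} Let $T_i$ attain $f_{\mathcal G}(i)$, and put $T_0=0$ and $T_{a^2+1}=E$. For $1\le i<a^2$, replacing $(T_i,T_{i+1})$ by $(T_i\cap T_{i+1},T_i+T_{i+1})$ raises the sum of the two objectives by at least $(\lambda_i-\lambda_{i+1})(\dim T_i-\dim(T_i\cap T_{i+1}))$. Hence $T_i\subseteq T_{i+1}$. Let $I$ be a random index in $[a^2+1]$ with $\Pr\{I\le i\}=\dim T_i/N$. The optimality of $T_i$ gives
\[
\varphi_{\mathcal G}(T_i)-\varphi_{\mathcal G}(T_{i-1})\ge\lambda_iN\Pr\{I=i\}.
\]
Summing over $i\le a^2$ and using $\varphi_{\mathcal G}\le M$, we get $\mathbb E[a/I]\le1+1/a$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\frac1a\sum_{i=1}^{a^2}\Pr\{I>i\}=\frac{\mathbb E[I]-1}a\ge1-\frac2a .
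\end{equation}
The defects $\delta_{ij}=f_{\mathcal G_j}(i)-\varphi_{\mathcal G_j}(T_i)+\lambda_i\dim T_i$ are nonnegative. By~\eqref{eq:pigeon}, $\mathbb E_j\sum_i\delta_{ij}\le a^2M/J$.

\emph{Step 3: The demands.} Split each $\mathcal G_j$ into $w$ equal classes. Give the $a^3w$ classes disjoint pools of $\lfloor n\rfloor$ files. Take $\lfloor n\rfloor$ signals in which every user of $\mathcal G$ demands the files of its pool in turn. Their span $Y$ has dimension at most $nR\le N/a^2$. Let $V_j$ be the span of $Y$ and the $w$ pools of $\mathcal G_j$, and put
\[
c_i=\mathbb E_j\big[\varphi_{\mathcal G_j}(V_j+T_i)-\varphi_{\mathcal G_j}(T_i)\big],\qquad v_i=\mathbb E_j\big[\dim(V_j+T_i)-\dim T_i\big].
\]
Let $k\in\mathcal G_j$, and let $Q$ be the span of its pool. Since $Q\subseteq Y+Z_k$, the space $Q+Y+T_i$ is spanned by $Y+T_i$ and its own intersection with $Z_k$. Therefore
\[
\dim((V_j+T_i)\cap Z_k)-\dim(T_i\cap Z_k)\ge\dim(Q+Y+T_i)-\dim(Y+T_i).
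\]
Averaging over the users, and using subadditivity of dimension modulo $Y+T_i$,
\begin{equation}\label{eq:ci}
c_i\ge\lfloor n\rfloor-\frac{\dim Y+\dim T_i}{a^3w}\ge n\big(\Pr\{I>i\}-a^{-2}\big)-1.
\end{equation}

\emph{Step 4: Summing along the filtration.} Put $T'=(V_j+T_i)\cap T_{i+1}$. By the definition of $\delta_{ij}$,
\[
\varphi_{\mathcal G_j}(T')-\varphi_{\mathcal G_j}(T_i)\le\lambda_i(\dim T'-\dim T_i)+\delta_{ij}.
\]
Average over $j$. By supermodularity the left side is at least $c_i-c_{i+1}$, and the dimension difference averages to $v_i-v_{i+1}$. Multiply by $i/a=\mu/\lambda_i\le a$ and sum over $i\in[a^2]$. As $c_{a^2+1}=v_{a^2+1}=0$ and $v_1\le n(R+w)$,
\[
\frac1a\sum_{i=1}^{a^2}c_i\le\mu n(R+w)+\frac{a^3M}J .
\]
Combine this with~\eqref{eq:jensen}, \eqref{eq:ci} and $\mu w\le\mu+1/a$. We obtain
\[
\mu R\ge1-\mu-\frac4a-\frac{2a^4}M-\frac{2a^6}J .
\]
Choose $a$ and then $\kappa_0$ so that the last three terms total at most $\varepsilon^2$. This proves the theorem when $1-\mu\ge\varepsilon$. When $1-\mu<\varepsilon$, it follows from $R\ge1-\mu$.
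\end{IEEEproof}

\subsection{Optimality of the Schemes}

\begin{theorem}\label{thm:gap}
For all $N,K\ge2$ and $M\in[0,N]$,
\[
\tfrac59\RA(M)\le\RS(M)\le\RL(M)\le\RA(M).
\]
Without privacy, $\frac59\min\{\RA(M),K\}\le r^*(M)\le\min\{\RA(M),K\}$.
\end{theorem}

The proof is in Appendix~\ref{app:gap}.

\begin{remark}[Large systems]
By~\eqref{eq:key}, the privacy key scheme has load at most $(N-M)/(M-1)$. As $\kappa\to\infty$, it is therefore within $3/2+O(1/\kappa)$ of optimal by Theorem~\ref{thm:asym}. By Theorem~\ref{thm:linear}, the optimal load of linear schemes is $(1+o(1))(N-M)/M$, for SFR and LFR, with or without privacy.
\end{remark}

\section{Performance Comparison}\label{sec:comparison}

Table~\ref{tab:gaps} collects the multiplicative gaps.

\begin{table}[h]
\centering
\caption{Multiplicative gaps for the worst-case load}\label{tab:gaps}
\begin{tabular}{|l|c|c|c|c|}
\hline
Problem&Earlier&All parameters&$\kappa\to\infty$&$\kappa\to\infty$, linear schemes\\\hline
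DPCU, LFR&$6.3707$~\cite{YT}&$9/5$&$3/2$&$1$\\
DPCU, SFR&$5.4606$~\cite{YT}&$9/5$&$3/2$&$1$\\
No privacy&$2.00884$~\cite{YMA}&$9/5$&$3/2$&$1$\\\hline
\end{tabular}
\end{table}

A better converse alone could not give the factor $9/5$. For $K\gg N\gg1$, the privacy key load divided by $N$ tends to the lower convex envelope of $(0,1)$ and the curve $(1-e^{1-M})/(M-1)$, $M\ge1$. At $M=2$ this is about $0.61$, while Theorem~\ref{thm:transposed} gives $1/3$. On the other hand, the privacy key scheme has much lower subpacketization, and it is the scheme that we use when $N$ is much larger than $K$.

\section{Conclusions}\label{sec:conclusion}

The optimal load under demand privacy against colluding users is now known to within $9/5$, as is the worst-case load of classical coded caching. When $M$ and $KM/N$ are large, the optimal load of linear schemes is asymptotically $(N-M)/M$, and nonlinear schemes can save at most a third of it. Whether they can save a constant fraction remains open. The proof of Theorem~\ref{thm:linear} uses intersections of subspaces, which have no general counterpart for random variables.

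\appendices

\section{Proof of Lemma~\ref{lem:yma}}\label{app:yma}

Let $s=\lceil\sigma\rceil$, $w_i=\min\{1,\sigma-i+1\}$ and $A_j=\sum_{i=j+1}^siw_i$. Then $2A_0\le(\sigma+\frac12)^2$, and $2A_0=\sigma(\sigma+1)$ for integer $\sigma$. For $j<s$ we have $2A_j=2A_0-j(j+1)$ and $j(2\gamma-j-1)\le\psi(\gamma)$. The hypothesis thus gives $a_j:=A_j/(N-j)\le\gamma$ for $j<s$. Put $a_s=0$.

Let $q_i=(1-b_i)/i$, $z_i=H(Z_{[i]}\mid W_{[i]})/i$ and $z_0=M$. By symmetry and Han's inequality,
\[
q_i+z_i=H(Z_{[i]}\mid W_{[i-1]})/i\le z_{i-1}.
\]
Convexity of $p_i$ gives $H(Z_{[i]}\mid W_{[i-1]})\ge(N-i+1)(1-b_i)$, so $q_i\le z_{i-1}/(N-i+1)$. For $i\le\gamma$ we have $iw_iq_i\le\gamma(z_{i-1}-z_i)$. For $\gamma<i\le s$ we have $iw_i\ge a_i$, and hence
\[
iw_iq_i+a_iz_i\le\Big(a_i+\frac{iw_i-a_i}{N-i+1}\Big)z_{i-1}=a_{i-1}z_{i-1}.
\]
Summing gives $\sum_{i\le s}iw_iq_i\le\gamma M$. Since $x_s\ge0$, we conclude that $R\ge\sum_{i\le s}w_ib_i\ge\sigma-\gamma M$.

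\section{Proof of Lemma~\ref{lem:slide}}\label{app:slide}

\emph{The demands.} Set aside $s-1$ users and $s$ files. These users always demand $s-1$ distinct files among the $s$, and the remaining one is the \emph{dummy} file. All entropies below are conditioned on these caches and files. Number the other files $1,\ldots,n$, where $n=N-s$.

Give each of the other $K-s+1$ users a positive integer \emph{offset}. In signal $X_i$, $i\in[T]$, a user with offset $\ell$ demands file $\ell-i+1$ if this lies in $[n]$, and the dummy file otherwise. Let $Y_i=(X_1,\ldots,X_i)$.

For $\ell\in[n+T]$, let $\ell'$ be the largest offset not exceeding $\ell$, and let $Z^{(\ell)}$ be the cache of a user with that offset. If there is none, let $\ell'=0$ and let $Z^{(\ell)}$ be empty. Let $\widetilde Z_\ell$ consist of $Z^{(\ell)}$ and the files with index in $(\ell',\ell]\cap[n]$. If $a=\ell-i+1\in[n]$, then $(\widetilde Z_\ell,Y_i)$ determines $W_a$. Indeed, either $a>\ell'$, or the user demanded $W_a$ in signal number $i-(\ell-\ell')\in[i]$.

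\emph{The entropy inequality.} For such $\ell$, $i$ and $a$,
\[
H(\widetilde Z_\ell\mid Y_{i-1},W_{>a})\ge H(W_a\mid Y_i,W_{>a})+H(\widetilde Z_\ell\mid Y_i,W_{>a-1}).
\]
For fixed $\ell$ these inequalities telescope in $i$. Each pair $(a,i)\in[n]\times[T]$ occurs for exactly one $\ell$. Summing over $\ell$ and using the chain rule,
\[
\sum_{\ell=1}^nH(\widetilde Z_\ell\mid W_{>\ell})+\sum_{i=1}^TH(\widetilde Z_{n+i}\mid Y_i)\ge\sum_{i=1}^TH(W\mid Y_i).
\]
Since $\widetilde Z_\ell$ is a function of the files, this is equivalent to
\begin{equation}\label{eq:cancel}
\sum_{\ell=1}^n\big(p_{s-1}(\ell)-p_s(\ell')\big)\ge\sum_{i=1}^TH(W\mid Y_i,\widetilde Z_{n+i}).
\end{equation}
Let $\ell=n+i$. In $X_1,\ldots,X_i$, the user with offset $\ell'$ demands only the dummy file and files with index above $\ell'-i=n-(\ell-\ell')$. Given its cache and all those files, each of these signals has entropy at most $x_s$ by Lemma~\ref{lem:basic}(a). Hence
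\[
H(W\mid Y_i,\widetilde Z_\ell)\ge p_s\big((n-\ell+\ell')_+\big)-ix_s\ge e_s-(\ell-\ell')b_s-ix_s .
\]
This also holds when $\ell'=0$, because $p_s(0)=0$. Substituting into~\eqref{eq:cancel},
\begin{equation}\label{eq:penalty}
\sum_{\ell=1}^n\big(p_{s-1}(\ell)-p_s(\ell)\big)\ge Te_s-\frac{T(T+1)}2x_s-\sum_{\ell=1}^n\big(p_s(\ell)-p_s(\ell')\big)-b_s\sum_{\ell=n+1}^{n+T}(\ell-\ell').
\end{equation}

\emph{Random offsets.} Let $\rho=\Delta+\frac45$ and let $\zeta$ be uniform on $(0,1)$. Use the offsets $\lceil(k-\zeta)\rho\rceil$, $k\in[K-s+1]$. Since $\rho(K-s+1)\ge n+T$, each lag $\ell-\ell'$ has the law of $\min\{\ell,\lfloor\rho\zeta\rfloor\}$. With $j=\lfloor\rho\rfloor$,
\[
2\,\mathbb E\lfloor\rho\zeta\rfloor=2j-j(j+1)/\rho\le\Delta .
\]
This is clear for $j=0$. For $j\ge1$ it follows from $\rho+j(j+1)/\rho\ge2\sqrt{j(j+1)}\ge2j+\frac45$. For every integer $\lambda\ge0$, telescoping gives $\sum_{\ell=1}^n(p_s(\ell)-p_s((\ell-\lambda)_+))\le\lambda e_s$. So the last two terms subtracted in~\eqref{eq:penalty} have total mean at most $\frac\Delta2(e_s+Tb_s)$. Twice the left side of~\eqref{eq:penalty} equals $U_{s-1}-e_{s-1}-U_s-e_s$. This proves~\eqref{eq:slideT}.

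For~\eqref{eq:slide}, average~\eqref{eq:slideT} over a random $T$ that takes two consecutive integer values and has mean $\tau-\frac12$. Its variance is at most $\frac14$, so $\mathbb E[T(T+1)]\le\tau^2$.

\section{Gap Results: Proof of Theorem~\ref{thm:gap}}\label{app:gap}

We must show $R\ge\frac59\RA(M)$. Since $\RA$ is convex, an affine lower bound on $R$ that suffices at two memory sizes suffices between them. Privacy is used only in the last case.

\subsection*{Smooth Upper Bounds}

Let $t\in[j-1,j]$ with $j\in[L-1]$, and put $r=r_L(t/L)$ and $c=j(j+1)/(L+1)$. Then $t=2j-c(r+1)$, so
\[
\frac{L-t}r-t=\frac{L-2j+c}r+cr+2c-2j\ge2\sqrt{c(L-2j+c)}+2c-2j=\frac2{1+\sqrt{(1+\frac1j)(1+\frac1{L-j})}}.
\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:beta}
r_L(t/L)\le\frac{L-t}{t+\beta},\qquad\beta=\frac4{4+\frac1j+\frac1{L-j}}.
\end{equation}
On the last segment $r_L(y)=1-y$. Thus $r_L(y)\le(1-y)/y$ everywhere.

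Now let $1\le M\le N/3$ and $K\ge3$. We have
\begin{equation}\label{eq:h}
\RA(M)\le\frac{N-M}{M+h}
\end{equation}
with the following values of $h$, where $G=(N-1)/K$.
\begin{itemize}
\item[(i)] If $N\le2K+1$, use Theorem~\ref{thm:frame} with $L=N+K-1$ and $t=L\mu$. Here $t\le j=\lceil t\rceil\le L/2$, so $\frac1j+\frac1{L-j}\le\frac1{t(1-\mu)}\le\frac3{2t}$. This gives $h=M/(t+\frac38)$, and $t\le\min\{M+M/g,\,3M/g\}$.
\item[(ii)] If $N\ge2K+2$ and $M\le1+G$, use~\eqref{eq:key} with $L=K$ and $j=1$. Then $\beta\ge\frac8{11}$, which gives $h=\frac8{11}G-1$.
\item[(iii)] If $N\ge2K+2$ and $M>1+G$, use~\eqref{eq:key} with $L=K$. Now $1<t\le K/3$, so $K\ge4$ and $2\le j=\lceil t\rceil\le K-2$. Then $\beta\ge\frac45$, which gives $h=0.8G-1\ge\max\{0.3g,\,0.8g-1.2\}$.
\end{itemize}

\subsection*{Case 1: $\mu\ge1/3$}

Let $K\le5$. Then $\RA(N/2)\le\frac9{10}$ and $\RA(N/3)\le\frac95$. For $N\le14$ this follows from $r_{18}(\frac12)=\frac9{10}$ and $r_{18}(\frac13)=\frac{12}7$. For $N\ge15$ it follows from~\eqref{eq:key}, since $r_5(\frac{13}{28})=\frac{47}{56}$ and $r_5(\frac27)=\frac{11}7$. Hence $R\ge1-\mu$ suffices for $\mu\ge\frac12$. On $[\frac13,\frac12]$, the bound $R\ge2-3\mu$ suffices if $N\ge3$. If $N=2$, use $R\ge1-\mu$ and $\RA(\frac23)\le\frac65$.

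Let $K\ge6$. As $\RA\le(1-\mu)/\mu$, the bound $R\ge1-\mu$ suffices for $\mu\ge\frac59$. Apply~\eqref{eq:slideT} with $s=1$, $T=N$ and $\Delta=(N-2)/3$. Add Lemma~\ref{lem:basic}(c) with $(J+1)^2=2(N^2-1)/3$, and use $e_1\ge N-M-b_1$. Both $x_1$ and $b_1$ receive the coefficient $N(N+1)$, so
\[
R\ge\frac{c(1-\mu)-N+1}{N+1},\qquad c=\frac{5N-1}3+\sqrt{\frac{8(N^2-1)}3}.
\]
This suffices at $\mu=\frac59$ if $c\ge(13N-5)/4$, and at $\mu=\frac13$ if $c\ge(19N+1)/6$. For $N\ge5$ both hold, because $c\ge(49N-5)/15$. For $N=2,3,4$ we have $c>5.8,\ 9.2,\ 12.6$ respectively. The first condition then holds, and at $\mu=\frac13$ we get $R\ge\frac{20}{21}$, while $\RA(N/3)\le\frac{12}7$ by Theorem~\ref{thm:transposed}.

From now on $\mu\le1/3$. If $K=2$ and $1\le M\le N/3$, the bound $R\ge2-3\mu$ suffices at both ends, because $\RA(1)\le\min\{K,N/2\}$. So in Cases 2--4 we assume $K\ge3$.

\subsection*{Case 2: $M\ge\max\{7/5,\,7g/3\}$}

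Here $K\ge7$, and~\eqref{eq:h} holds with $h=\max\{0.3g,\,0.8g-1.2\}$. Indeed, in (i) we have $g<2.4$ and $M/(3M/g+\frac38)\ge0.3g$, and otherwise (iii) applies. By Theorems~\ref{thm:transposed} and~\ref{thm:finite}, it suffices to prove
\begin{equation}\label{eq:target}
F\ge\frac{45m}{16}\min\Big\{1,\ \frac{m-M\nu}{M+h}\Big\}.
\end{equation}
Fix $M$ and $g$, and let $\nu$ range over $[0,\nu_1]$, where $\nu_1=m/(3M)\le\frac47$. Then $F$ is concave in $\nu$. We will use $3m\ge7g+3$.

\begin{enumerate}
\item If $\Delta=1$, then $F=3m+\frac13-\frac54\nu\ge3m-\frac8{21}\ge\frac{45}{16}m$.
\item If $\Delta>1$ and $M\nu\le1-0.3g$, then $\Delta\le g+0.15$ and $\nu(\frac94\Delta-1)\le\frac94g\nu\le M\nu\le1-0.3g$. Hence $F\ge3m-0.1-\frac{11}{30}g\ge\frac{45}{16}m$.
\item If $\nu=0$ and $g\ge\frac{10}3$, put $w=0.3g-1\in[0,m/7]$. Then $m^2/(M+h)\le m^2/(m+w)\le m-\frac78w$ and $F=3m+1.8-\frac{14}{15}g$. So~\eqref{eq:target} holds with a margin of at least $0.24g-0.48>0$.
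\end{enumerate}
Thus~\eqref{eq:target} holds for $\nu\le\nu_0:=(1-0.3g)_+/M$. For $\nu\ge\nu_0$ the minimum equals its second term, which is affine in $\nu$. By concavity, it remains to check that term at $\nu=\nu_1$ when $\Delta>1$.

At this point $\Delta=1.4g+0.45M-0.75\le1.05M-0.75$, and
\[
F=3M+\frac{13}3+\frac1{3M}-\frac{17}{12}\Delta-\frac{3\Delta}{4M}.
\]
The right side of~\eqref{eq:target} is $\frac{15}8\big(M+2-h+\frac{(1-h)^2}{M+h}\big)$. Using $M\ge7g/3$, the margin is at least
\[
0.85-0.85g+\tfrac{15}8h-\delta,\qquad\delta=\frac{15(1-h)^2}{8(M+h)}-\frac7{8M}.
\]
If $h\le1$, then $(1-h)^2\le1-h$ gives $\delta\le\frac57(1-\frac{15}8h)_+$. If $h\ge1$, then $h\le\frac{12}{35}M$ gives $\delta\le(h-1)/2$. The margin is therefore at least
\[
\begin{cases}
0.85-0.2875g-\frac57(1-0.5625g)_+,&g\le2.4,\\
0.65g-1.4-(0.4g-1.1)_+,&g\ge2.4.
\end{cases}
\]
Both expressions are positive on their ranges.

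\subsection*{Case 3: $7/5\le M\le7g/3$ and $g\le\sqrt{1+M^2}$}

Put
\[
\eta=M+\sqrt{1+M^2}\ge3,\qquad v=\frac N{\sqrt{1+M^2}},\qquad\gamma=\frac v\eta,\qquad\sigma=v-\frac M\eta .
\]
Then $2\le v\le\min\{N,K\}$, $v^2+\gamma^2=2N\gamma$ and $\sigma+\frac12=v+\frac1{2\eta^2}$. Hence
\[
(\sigma+\tfrac12)^2-v^2\le\frac{2\gamma}\eta\le\min\Big\{\gamma^2,\frac{2\gamma}3\Big\}\le\gamma^2-\psi(\gamma).
\]
Lemma~\ref{lem:yma} gives $R\ge\sigma-\gamma M=(N-M)/\eta$. So it suffices that~\eqref{eq:h} holds with
\[
h\ge h_0(M):=\frac{5\sqrt{1+M^2}-4M}9 .
\]
The function $h_0$ is convex, increases for $M\ge\frac43$, and is at most $\frac M9+\frac5{18M}$.

In (i) we have $M\le\min\{N/3,7g/3\}\le5$ and $h\ge M/(M+\frac{65}{24})$. The last function is concave. It exceeds $h_0$ at $M=\frac75$ ($0.340>0.334$) and at $M=5$ ($0.648>0.611$). In (ii), $G\ge2$, so $h=\frac8{11}G-1\ge\frac{1+G}9+\frac5{54}\ge h_0(1+G)$. In (iii), $g\ge2$, so $h\ge0.3g\ge\frac{7g}{27}+\frac5{42g}\ge h_0(7g/3)$.

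\subsection*{Case 4: $g^2\ge74/25$ and $1\le M\le M_1:=\sqrt{g^2-1}$}

We have $\frac75\le M_1\le g\le N/3$, so Case 3 applies at $M_1$, with $v=K$ and $1/\eta=g-M_1$. The same line $\sigma-\gamma M$ has, at $M=1$, the value
\[
\sigma-\gamma\ge K-\tfrac12-K(g-M_1)\ge K\Big(\tfrac56-g+\sqrt{g^2-1}\Big).
\]
The expression in parentheses is concave and increasing in $g$. It exceeds $5g/18$ at $g=\sqrt{74}/5$ ($0.512>0.478$) and at $g=2$ ($0.565>0.556$). So $\sigma-\gamma\ge\frac59\min\{K,N/2\}\ge\frac59\RA(1)$, and the line suffices on $[1,M_1]$.

\subsection*{Case 5: Small Memory}

In what remains, either $N\ge2K$ and $M\le1$, or $N<2K$ and $M\le\frac75$. A code with $n$ files, $4\le n\le2K$, satisfies
\begin{equation}\label{eq:small}
R\ge\frac n2\Big(1-\frac{3M}8\Big).
\end{equation}
This is Lemma~\ref{lem:yma} with $\sigma=n/2$ and $\gamma=3\sigma/8$. For $n=4$ the integer condition holds with equality. For $\sigma\ge\frac52$ we have $(\sigma+\frac12)^2+(\gamma-\frac12)^2\le\frac32\sigma^2$.

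Let $N\ge2K$. By convexity, $\RA(M)\le(N-2K)(1-M)+K(2-M)$. By Lemma~\ref{lem:strip} and~\eqref{eq:small} with $n=2K$, a private scheme satisfies
\[
R\ge(N-2K)(1-M)+K\max\Big\{2-2M,\ 1-\frac{3M}8\Big\}.
\]
The maximum is at least $\frac59(2-M)$: use its first term for $M\le\frac8{13}$ and its second term otherwise. Without privacy, \eqref{eq:small} gives $R\ge\frac58K\ge\frac59K$.

Let $N<2K$, and recall $\RA(M)\le N/(1+M)$. For $N=3$ we have $M\le1$, and $R\ge2-M$ suffices. For $N\ge4$ and $\frac49\le M\le\frac75$, the bound~\eqref{eq:small} with $n=N$ suffices, because $(1-\frac38M)(1+M)\ge\frac{10}9$. This leaves $M\le\frac49$, and $N=2$ with $M\le\frac23$. With privacy, $R\ge N(1-M)$ suffices in both, since $1-M^2\ge\frac59$. Without privacy, the cut-set bound $R\ge\min\{N,K\}(1-M)$ gives the same conclusion if $N\le K$, and gives $R\ge\frac59K$ if $N>K$. This completes the proof.

\end{document}
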